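\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\g}{\mathfrak}
\newcommand{\bepf}{\noindent\textit{Proof.-} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{An $h$-principle for Courant-Nijenhuis tensors\\ and Lie bialgebroids on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Courant-Nijenhuis tensors with square $I$ on an exact Courant algebroid are its presentations as the double of a Lie bialgebroid. They are shown to satisfy the existence $h$-principle on all open manifolds: every skew-adjoint tensor with square $I$ is homotopic to one with zero Nijenhuis torsion. The \v Severa class can be any real combination of integral classes. Thus Bott's obstruction for classical product structures has no counterpart for Lie bialgebroids.

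\bigskip\noindent
\textit{\textbf{MSC 2020:} Primary 53D18; Secondary 53D17, 17B62, 57R32.}

\medskip\noindent
\textit{\textbf{Key words:} Nijenhuis tensor, Courant algebroid, Lie bialgebroid, Dirac structure, generalized product structure, $h$-principle.}
\end{abstract}

\section{Introduction}
This note is about the global existence of the tensors which Cari\~nena, Grabowski and Marmo introduced in \cite{CGM} to contract Courant algebroids. A $(1,1)$-tensor $N$ on a Courant algebroid with product $\circ$ has the \textit{Nijenhuis torsion}
\begin{equation}\label{tor}
T_N(e,e')=Ne\circ Ne'-N(Ne\circ e'+e\circ Ne')+N^2(e\circ e').
\end{equation}
It was found in \cite{CGM} that the equations $N^*=-N$ and $T_N=0$ are very restrictive. On $TM\oplus T^*M$ they force $N$ to be proportional to a tensor with square $-I$, $I$ or $0$ \cite{Gra}. The two themes of \cite{CGM} meet in the case $N^2=I$. The eigenbundles of $N$ are then complementary Dirac structures, so $N$ presents the Courant algebroid as the double of a Lie bialgebroid \cite{LWX}. Such tensors are called \textit{generalized product} or \textit{paracomplex structures} \cite{Wa,HMS}. They include all Poisson structures and all pairs of complementary foliations. We ask whether topology adds anything to the algebraic restrictions, i.e. which homotopy classes of skew-adjoint tensors with $N^2=I$ contain a tensor with $T_N=0$.

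For classical product structures topology does add something, even on open manifolds, because of Bott's vanishing theorem \cite{Bo}. The theory of Gromov and Haefliger \cite{Gro,Ha} reduces the existence of foliations on open manifolds to a lifting problem, and this problem is obstructed. The $h$-principle of Fernandes and Frejlich for regular Poisson structures \cite{FF} inherits the obstruction. For one class of singular structures, the $b$-symplectic ones, an $h$-principle on open manifolds is given in \cite{FMM}. A recent preprint \cite{GLA} treats complex structures on open manifolds. As for Lie bialgebroids, there is a local splitting theorem \cite{BBLM}, and every Dirac structure in an exact Courant algebroid has a Dirac complement locally, while the global complement problem is delicate \cite{ARZ}.

We prove that on an open manifold \textit{every} homotopy class contains a generalized product structure, and that the \v Severa class can be prescribed independently (Theorem \ref{main}). In general the two Lie algebroids so obtained cannot have anchors of constant rank.

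The structure is induced by an immersion into a fixed manifold $Z$ which already carries one, and Gromov's theorem reduces the construction of the immersion to linear algebra. The difficulty is the choice of $Z$. It must carry all the required $K$-theory classes, yet its Poisson tensor must degenerate slowly enough for a general position argument. We take a product of orthogonal groups, complex groups and a Grassmannian, and twist its Lie bialgebroid by generic elements of two abelian symmetry algebras. The corank then exceeds the codimension by at most two, which is exactly what is needed. A last step corrects the unstable part of the homotopy class.

We do not settle the question for closed manifolds. There the method gives a solution away from one point (Corollary \ref{closed}).

\section{Generalized product structures and their homotopy classes}
For a real vector bundle $V$ we equip $V\oplus V^*$ with the pairing $\la X+\xi,Y+\eta\ran=\xi(Y)+\eta(X)$. For a manifold $M$ with a closed 3-form $H$, we write $\TT_HM$ for $TM\oplus T^*M$ with the anchor $\rho(X+\xi)=X$ and the product
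$$(X+\xi)\circ(Y+\eta)=[X,Y]+{\cal L}_X\eta-i_Yd\xi+i_Yi_XH .$$
Every exact Courant algebroid has this form, and $[H]\in H^3(M;\R)$ is its \v Severa class.

\medskip\noindent
\textbf{Definition 1.} A \textit{generalized almost product structure} on $V$ is an endomorphism $N$ of $V\oplus V^*$ with $N^*=-N$ and $N^2=I$. For $V=TM$ it is \textit{integrable} in $\TT_HM$, or a \textit{generalized product structure}, if $T_N=0$.

\medskip\noindent
The eigenbundles $L_\pm$ of $N$ are complementary Lagrangian subbundles, and we often write $N=(L_+,L_-)$. By (\ref{tor}), $T_N$ vanishes on mixed pairs, and for $e,e'\in Sec(L_\pm)$ it is four times the $L_\mp$-component of $e\circ e'$. Hence $N$ is integrable if and only if $L_+$ and $L_-$ are Dirac structures.

The formula $\pi(\alpha,\beta)=\la N\alpha,\beta\ran$ defines a skew form on $V^*$, which is the Poisson tensor of the Lie bialgebroid in the integrable case. Its kernel $V^*\cap NV^*$ is $N$-invariant, so it equals $K_+\oplus K_-$, where $K_\pm=L_\pm\cap V^*$. We put
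$$k_\pm=\dim K_\pm,\qquad k=k_++k_-=\operatorname{corank}\pi .$$
Note that $k$ has the parity of the rank of $V$.

Given a metric on $V$, the Lagrangian subbundles of $V\oplus V^*$ are exactly
$$\Lambda_g=\{(v+gv)+(v-gv)^\flat:\ v\in V\},\qquad g\in Sec(O(V)),$$
see \cite{Co,AM}. We have $\Lambda_1=V$, $\Lambda_{-1}=V^*$ and $\Lambda_g\cap V^*\cong\ker(g+1)$. The Lagrangian complements of $\Lambda_g$ form an affine space, which contains $\Lambda_{-g}$. So the homotopy classes of the structures $N$ correspond to the homotopy classes of sections $g$ of $O(V)$, through $L_+=\Lambda_g$. Since $\det g=(-1)^{k_+}$, the parities of $k_+$ and $k_-$ are locally constant.

We need the stable version of this invariant. All base spaces $X$ will be finite-dimensional complexes or manifolds. Let $\Lambda,\Lambda'$ be Lagrangian subbundles of a bundle $E$ with a split pairing. Choose an orthogonal splitting $E=E_+\oplus E_-$ into a positive and a negative subbundle. Then $\Lambda$ and $\Lambda'$ are the graphs of anti-isometries $u,u':E_+\to E_-$. The automorphism $-u'^{-1}u$ of $E_+$, extended by the identity to a trivial bundle, defines a class
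$$\kappa(\Lambda,\Lambda')\in KO^{-1}(X)=[X,O].$$
This class is independent of the choices, homotopy invariant, and additive for direct sums. It vanishes if $\Lambda\cap\Lambda'=0$, since $-1$ is then not an eigenvalue. We put $\kappa(N)=\kappa(L_+,V^*)$, which is the stable class of $g$. Classes pulled back from $KO^{-1}(pt)=\Z_2$ will be called \textit{constant}.

\begin{theo}\label{main}
Let $M$ be a connected non-compact manifold, and let $H$ be a closed 3-form whose class is a finite real linear combination of integral classes. Then every generalized almost product structure on $M$ is homotopic to one which is integrable in $\TT_HM$.
\end{theo}

\noindent
\textbf{Remark.} The assumption on $H$ always holds if $M$ has the homotopy type of a finite complex. The solutions are necessarily singular in general. If $k_+$ is constant, then $g$ is homotopic to the reflection in the subbundle $\ker(g+1)$, so $2\kappa(N)=0$. The same conclusion holds if $k_-$ is constant. Thus both anchors must change rank whenever $\kappa(N)$ has infinite order.

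\section{Induced structures}
The following notion is the linear form of a cosymplectic submanifold of a Lie bialgebroid, cf. \cite[Section 7]{BBLM}.

\medskip\noindent
\textbf{Definition 2.} Let $N$ be a generalized almost product structure on $V$. A subbundle $W\subset V$ is \textit{admissible} if $\pi$ is non-degenerate on its annihilator $C\subset V^*$.

\begin{lem}\label{red}
If $W$ is admissible, then the images of $L_\pm\cap C^\perp$ in $C^\perp/C=W\oplus W^*$ form a generalized almost product structure $N_W$ on $W$. It has the same class $\kappa$ and the same functions $k_\pm$ as $N$.
\end{lem}
\bepf The subbundles $C$ and $NC$ are isotropic, and the pairing between them is $\pi|_C$. So $P=C\oplus NC$ is non-degenerate and $N$-invariant, and hence so is $P^\perp$. We have
$$C^\perp=C\oplus P^\perp,\qquad V^*=C\oplus(V^*\cap P^\perp),\qquad L_\pm=(L_\pm\cap P)\oplus(L_\pm\cap P^\perp).$$
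Moreover $L_\pm\cap C=0$, because $K_\pm\subset\ker\pi$. Therefore $L_\pm\cap C^\perp=L_\pm\cap P^\perp$. The isomorphism $P^\perp\to C^\perp/C$ carries $N|_{P^\perp}$ to $N_W$ and $V^*\cap P^\perp$ to $W^*$. In the other summand $P$, the Lagrangian subbundles $L_\pm\cap P$ are transverse to $C$, so they contribute nothing to $\kappa$ or to $k_\pm$. \epf

\noindent
\textbf{Definition 3.} Let $N_Z$ be a generalized product structure in $\TT_{H_Z}Z$, and let $N$ be a generalized almost product structure on a bundle $V$ over $X$. We say that $N$ is \textit{realized along} $f:X\to Z$ if $V$ is isomorphic to an admissible subbundle $W\subset f^*TZ$ in such a way that $N$ becomes homotopic to $(f^*N_Z)_W$.

\medskip\noindent
We use Gromov's theorem in the following form \cite{Gro}, \cite[Section 7.2]{EM}. Let $M$ be connected and non-compact, and let ${\cal R}\subset J^1(M,Z)$ be open and invariant under the diffeomorphisms of $M$. Then every continuous section of ${\cal R}\to M$ is homotopic, within $\cal R$, to the 1-jet of a smooth map.

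\begin{theo}\label{gromov}
Let $M$ be connected and non-compact. If a generalized almost product structure $N$ on $TM$ is realized along $f:M\to Z$, and $f^*[H_Z]=[H]$, then $N$ is homotopic to a structure integrable in $\TT_HM$.
\end{theo}
\bepf Let $\cal R$ consist of the injective linear maps $T_xM\to T_zZ$ with admissible image. It is open and invariant. A section of $\cal R$ induces a structure on $TM$ by Lemma \ref{red}, and this structure depends continuously on the section. Gromov's theorem therefore gives an immersion $\varphi$, homotopic to $f$, whose induced structure is homotopic to $N$.

The eigenbundles of the induced structure are the backward images of the Dirac structures $L_\pm$ of $N_Z$. Since $L_\pm\cap C=0$, the immersion is transverse to the anchors of $L_\pm$, so these backward images are Dirac structures in $\TT_{\varphi^*H_Z}M$ \cite{Co,BBLM}. Finally, $\varphi^*H_Z-H$ is exact. Hence a gauge transformation $X+\xi\mapsto X+\xi+i_XB$ identifies $\TT_{\varphi^*H_Z}M$ with $\TT_HM$. It is joined to the identity by scaling $B$, so it does not change the homotopy class. \epf

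\section{Lie bialgebroids with abelian symmetries}
We now describe the targets $Z$. For the facts used about semialgebraic sets (dimension of fibres, triangulation, tubular neighbourhoods) see \cite{BCR}.

\medskip\noindent
\textbf{Definition 4.} Let $Z$ be a non-singular real affine algebraic variety on which a real algebraic group $\Gamma$ acts transitively. A \textit{model} on $Z$ consists of an algebraic generalized product structure $(L_+,L_-)$ in some $\TT_{H_Z}Z$ and finite-dimensional spaces $\g a_\pm\subset Sec(L_\pm)$ of algebraic sections, such that:
\begin{description}
\item{(a)} $a\circ a'=0$ and $\la a,a'\ran$ is constant, for all $a,a'\in\g a_++\g a_-$;
\item{(b)} left multiplication by any $a\in\g a_++\g a_-$ preserves $Sec(L_+)$ and $Sec(L_-)$;
\item{(c)} if $c_\pm(z)$ is the codimension of $\rho(L_\pm)+\rho(\g a_\mp)$ in $T_zZ$, and $c=c_++c_-$, then the set $\{c\ge j\}$ has codimension at least $j$, for every $j$.
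\end{description}
The group $\Gamma$ is not required to preserve these data. A product of models is clearly a model.

\medskip\noindent
\textbf{Examples.}

\smallskip\noindent
\textbf{1.} Let $G$ be one of the real Lie groups $O(p,p)$, $O(p,p+1)$, $SL_p(\C)$. Give its Lie algebra $\g g$ the form $b(u,v)=t\operatorname{Re}\operatorname{tr}(uv)$, where $t\ne0$. Let $\g d=\g g\oplus\g g$, with the form $b\oplus(-b)$. The bundle $G\times\g d$ is an exact Courant algebroid, with anchor $\rho_x(u,v)=xv-ux$ and with the bracket of $\g d$ on constant sections. Its \v Severa class is a fixed non-zero multiple of the class of the Cartan form $b([u,v],w)$, and every Lagrangian subalgebra of $\g d$ defines a Dirac structure \cite{ABM,LM}. The algebraic splitting $xv\mapsto\frac12(-\operatorname{Ad}_xv,v)$ identifies it with some $\TT_{H_G}G$.

Take a triangular decomposition $\g g=\g n^-\oplus\g h\oplus\g n$, with $\g h$ abelian, and put $\g a_\pm=\{(h,\pm h):h\in\g h\}$. The complementary Lagrangian subalgebras
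$$\g l_+=\g a_+\oplus(\g n\times\g n^-),\qquad \g l_-=\g a_-\oplus(\g n^-\times\g n)$$
define a generalized product structure $N_G$. They are variants of the Gauss-Dirac structure of \cite{ABM}. Conditions (a) and (b) are clear. Each of $\g l_++\g a_-$ and $\g l_-+\g a_+$ is a product of two Borel subalgebras, so it has finitely many orbits on $G$ by the Bruhat decomposition. The two families of orbits are transverse, because $\g l_++\g l_-=\g d$. This proves (c). The tangent bundle of $G$ is trivial.

Let us compute $\kappa(N_G)$ on a maximal compact subgroup $K$, with Cartan decomposition $\g g=\g k\oplus\g p$. For $t>0$ take $E_+=\g p\times\g k$ and $E_-=\g k\times\g p$. Then $\g l_+$ is the graph of a constant map. For $x\in K$, the subspace $T_x^*G=\ker\rho_x=\{(\operatorname{Ad}_xv,v)\}$ is the graph of $\operatorname{Ad}_x|_{\g k}\oplus\operatorname{Ad}_x^{-1}|_{\g p}$. Changing the sign of $t$ exchanges $E_+$ and $E_-$. Writing $[U]\in KO^{-1}(K)$ for the class of an orthogonal representation $U$, we obtain
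\begin{equation}\label{kap}
\kappa(N_G)|_K=\operatorname{sign}(t)\,([\g p]-[\g k])+\text{constant}.
\end{equation}

\smallskip\noindent
\textbf{2.} Let $Z$ be a Grassmannian of subspaces of $\R^m$. Let $\pi_0$ be its standard Poisson structure, the image of $\sum_{i<j}E_{ij}\wedge E_{ji}$ under the action of $\g{gl}_m$. Take $H_Z=0$, $L_+=TZ$ and $L_-=\operatorname{graph}\pi_0$. Let $\g a_+$ consist of the vector fields of the diagonal torus, and let $\g a_-=0$. The torus preserves $\pi_0$, which gives (a) and (b).

By a theorem of Goodearl and Yakimov \cite{GY}, the standard Poisson structure on a complex flag variety has finitely many torus orbits of symplectic leaves, and these are smooth locally closed subvarieties. So the set $\{c_-\ge j\}$ has codimension at least $j$ in the complex Grassmannian, and hence also in the real one. As $c_+=0$, condition (c) holds. Here $\kappa=0$.

\smallskip\noindent
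\textbf{3.} The line carries two models. The model $\R_+$ has $(L_+,L_-)=(T\R,T^*\R)$, with $\g a_+$ the constant vector fields and $\g a_-=0$. The model $\R_-$ is obtained by exchanging the signs. For $\R_+$ we have $\kappa=0$, while for $\R_-$ the class $\kappa$ is the generator of $KO^{-1}(pt)$.

\medskip\noindent
These examples account for all stable invariants. Let ${\cal I}\subset KO(X)$ be the image of the realification map from complex $K$-theory. It is an ideal, and it contains $2$.

\begin{theo}\label{stable}
Let $X$ be a connected finite-dimensional complex, $v\in KO(X)$ and $\kappa\in KO^{-1}(X)$. Let $h\in H^3(X;\R)$ be a finite real combination of integral classes. Then there are a model $Z$ and a map $f:X\to Z$ with
$$f^*[TZ]-v\in{\cal I},\qquad f^*\kappa(N_Z)=\kappa,\qquad f^*[H_Z]=h .$$
\end{theo}
\bepf All three invariants are additive for products, so we adjust them one at a time.

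Represent $\kappa$ by a map $a:X\to O(p)$. As representations of $O(p)\subset O(p,q)$, and up to trivial summands, $\g k$ is $\bigwedge^2\R^p$ and $\g p$ is the sum of $q$ copies of $\R^p$. Take $O(p,p+1)$ with $t=1$ and $O(p,p)$ with $t=-1$, and map $X$ into their product by $(a,a)$. By (\ref{kap}), the resulting class is $\kappa$ plus a constant.

Next, let $y$ be the reduced part of $v$. It is nilpotent, so $x=y+y^2+y^4+\cdots$ is defined, and $x+x^2\equiv y$ modulo $2$. Write $x=[\gamma]-\operatorname{rk}\gamma$, where $\gamma$ is a subbundle of a trivial bundle of odd rank $m$. The tangent bundle of the Grassmannian pulls back to
$$[\operatorname{Hom}(\gamma,\gamma^\perp)]=m[\gamma]-[\gamma]^2\equiv x+x^2+\text{integer}\equiv y+\text{integer}\pmod{\cal I}.$$
This factor changes neither $\kappa$ nor the \v Severa class.

The difference between $h$ and the \v Severa class obtained so far is a finite real combination of integral classes. Each integral class $u$ is pulled back from a finite subcomplex of $K(\Z,3)$. Applying the Chern character isomorphism on that subcomplex, we find a map $X\to SU(p')$ which pulls back the generator of $H^3$ to a non-zero multiple of $u$ in real cohomology. So we can correct the \v Severa class by finitely many factors $SL_{p'}(\C)$, with suitable values of $t$. For these factors $\g p=i\g k\cong\g k$, so by (\ref{kap}) they change $\kappa$ only by a constant.

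Finally, a factor $\R_-$ corrects the constant in $\kappa$ if necessary, and then a factor $\R_+$ corrects the parity of the dimension. \epf

The corank of the Poisson tensor of such a product can be much larger than $c$. We lower it by twisting. For $r\in\bigwedge^2\g a_+$ let $r^\sharp$ be the skew endomorphism of $\TT_{H_Z}Z$ determined by $(a\wedge a')^\sharp e=\la a,e\ran a'-\la a',e\ran a$. It takes values in $L_+$ and vanishes on $L_+$. Put $e^r=I+r^\sharp$.

\begin{lem}\label{twist}
The pair $(L_+,e^rL_-)$ is a generalized product structure homotopic to $(L_+,L_-)$. For every $z\in Z$ it satisfies $k_-(z)\ge c_-(z)$. The set of $r$ for which $k_-(z)\ge c_-(z)+j$ has codimension at least $\binom j2$ in $\bigwedge^2\g a_+$.
\end{lem}
\bepf The bundle $e^rL_-$ is the graph of $r$ over $L_-$, so it is a Lagrangian complement of $L_+$. Scaling $r$ gives the homotopy. By \cite[Theorem 6.1]{LWX}, this graph is a Dirac structure if and only if $d_*r+\frac12[r,r]=0$, where $d_*$ is the differential of the Lie algebroid $L_-$. For $a\in\g a_+$ and $e,e'\in Sec(L_-)$, the Courant algebroid axioms give $d_*a(e,e')=-\la a\circ e,e'\ran$, which is zero by (b). Hence $d_*r=0$. Also $[r,r]=0$ by (a).

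Fix $z$. Define $\lambda:T_z^*Z\to\g a_+^*$ by $(\lambda\alpha)(a)=\la a(z),\alpha\ran$, and regard $r$ as a skew map $\g a_+^*\to\g a_+$, so that $r^\sharp\alpha=(r\lambda\alpha)(z)$. Consider
$$R=\{(a,\lambda\alpha):\ a\in\g a_+,\ \alpha\in T^*_zZ,\ \alpha-a(z)\in L_-\}\subset\g a_+\oplus\g a_+^* .$$
Since $L_+$, $L_-$ and $T^*Z$ are isotropic, $\xi'(a)+\xi(a')=0$ for all $(a,\xi),(a',\xi')\in R$. So on the projection $U\subset\g a_+^*$ of $R$ there is a well-defined skew form
$$b_r(\xi,\xi')=\xi'(a)-\xi'(r\xi),\qquad (a,\xi)\in R .$$

A covector $\alpha$ lies in $e^rL_-$ if and only if $\alpha-(r\lambda\alpha)(z)\in L_-$. In that case $(r\lambda\alpha,\lambda\alpha)\in R$, so $\lambda\alpha\in\ker b_r$. The covectors in $e^rL_-$ with $\lambda\alpha=0$ form the annihilator of $\rho(L_-)+\rho(\g a_+)$. Therefore
$$c_-(z)\le k_-(z)\le c_-(z)+\operatorname{corank}b_r .$$
The map $r\mapsto b_r$ is an affine surjection onto the space of skew forms on $U$. In that space the forms of corank at least $j$ have codimension at least $\binom j2$. \epf

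\begin{theo}\label{generic}
Let $Z$ be a model, let $X$ be a countable locally finite simplicial complex of dimension at most $n-1$, and let $f:X\to Z$ be continuous. One can subdivide $X$, change $f$ by a homotopy, and replace $N_Z$ by a homotopic algebraic generalized product structure in $\TT_{H_Z}Z$, so that the following holds. On every closed simplex $\sigma$ the map $f$ is semialgebraic, and
\begin{equation}\label{dim}
\dim\{x\in\sigma:\ k(f(x))\ge l\}\le n+1-l\quad\text{for all }l .
\end{equation}
Moreover, $k_+(f(x))\le1$ and $k_-(f(x))\le1$ outside a subset of $\sigma$ of dimension at most $n-2$.
\end{theo}
\bepf Approximate $f$ by a piecewise linear map into a tubular neighbourhood of $Z$, and compose with a semialgebraic retraction onto $Z$. We now make three generic choices. Each rests on the same fact: if a semialgebraic subset of $S\times Q$ has codimension at least $j$ in every $\{x\}\times Q$, then its fibre over almost every point of $Q$ has dimension at most $\dim S-j$. Only countably many sets are involved at each step.

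First replace $f$ by $\gamma f$, for a generic $\gamma\in\Gamma$ close to the identity. By (c) and the transitivity of $\Gamma$, the set $\{x\in\sigma:c(f(x))\ge j\}$ then has dimension at most $n-1-j$.

Next replace $L_-$ by $e^rL_-$, for a generic $r\in\bigwedge^2\g a_+$. By (a), the space $e^r\g a_-\subset Sec(e^rL_-)$ is contained in $\g a_++\g a_-$. So its elements commute and preserve $L_+$. Together with $\rho(L_+)$, their anchors span the same subspace as before. The proof of Lemma \ref{twist} thus applies again, with the signs exchanged. We replace $L_+$ by $e^sL_+$, for a generic $s\in\bigwedge^2(e^r\g a_-)$.

For the final structure put $e_\pm=k_\pm-c_\pm\ge0$. The set of $x\in\sigma$ such that $c\ge j$, $e_-\ge j'$ and $e_+\ge j''$ at $f(x)$ has dimension at most
$$n-1-j-\tbinom{j'}2-\tbinom{j''}2 .$$
As $k=c+e_-+e_+$ and $\binom i2\ge i-1$, this gives (\ref{dim}). It also shows that $c=0$ and $e_\pm\le1$ outside a set of dimension at most $n-2$. \epf

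\section{Existence of Lie bialgebroids}
The estimate (\ref{dim}) is what is needed to find admissible subbundles of rank $n$.

\begin{lem}\label{frames}
In the situation of Theorem \ref{generic}, let $(\nu,\omega)$ be a symplectic vector bundle over $X$ of rank $2q=\dim Z-n$. Then there is an admissible subbundle $W\subset f^*TZ$ of rank $n$ with $f^*TZ\cong W\oplus\nu$.
\end{lem}
\bepf We construct a bundle map $\iota:\nu\to f^*T^*Z$ with $\iota^*\pi=\omega$, and take for $W$ the annihilator of its image.

By (\ref{dim}) we have $k\le n+1$ along $f$. Since $k\equiv\dim Z\equiv n$ modulo $2$, in fact $k\le n$. At a point of corank $k$ put $2m=\dim Z-k$, so that $m\ge q$. The space of solutions $\iota$ at this point is
$$\operatorname{Hom}(\R^{2q},\R^k)\times Sp(2m,\R)/Sp(2m-2q,\R)\simeq U(m)/U(m-q).$$
It is non-empty and $2(m-q)$-connected, and $2(m-q)=n-k$.

A solution on a closed subset extends to a neighbourhood. Indeed, extend $\iota$ as a bundle map and write $\iota^*\pi=\omega(A\,\cdot,\cdot)$. Near the subset $A$ is close to the identity, and $\iota A^{-1/2}$ is a solution.

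We proceed by induction over the simplices of $X$. Suppose that $\iota$ is defined on $\partial\sigma$. Triangulate $\sigma$ semialgebraically, so that $\partial\sigma$ is a subcomplex and $k\circ f$ is constant on each open simplex. We extend $\iota$ over these simplices in order of dimension. Let $\tau$ be one of them, of dimension $d$ and corank $k$. First extend $\iota$ from $\partial\tau$ to a collar. Over the interior of $\tau$ the solutions form a fibre bundle, so the remaining obstruction lies in $\pi_{d-1}$ of the fibre. It vanishes, because $d-1\le n-k$ by (\ref{dim}). \epf

This will determine the section $g$ only stably. For $n\ge2$, the kernel of $\pi_{n-1}(O(n))\to\pi_{n-1}(O)$ is generated by the class $\tau_n$ of the map $x\mapsto r_x$, where $r_x$ is the reflection along $x\in S^{n-1}$ \cite[\S23]{St}. Here the components of $O(n)$ are identified by translation. The next lemma realizes $\tau_n$ for each possible pair of parities.

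\begin{lem}\label{top}
Let $n\ge2$, and let $\varepsilon_\pm\in\{0,1\}$ be such that $\varepsilon=\varepsilon_++\varepsilon_-\equiv n$ modulo $2$. There are a manifold $Z'$ with a generalized product structure in $\TT_0Z'$, a map $f':S^{n-1}\to Z'$, and an admissible subbundle $W'\subset f'^*TZ'$ of rank $n-\varepsilon$, such that:
\begin{description}
\item{(a)} the image of $f'$ contains a point $z'$ with $k(z')=0$;
\item{(b)} if $g'\in Sec(O(W'))$ corresponds to the induced structure, then $(-1)\oplus1\oplus g'$ represents $\pm\tau_n$ in some trivialization of $\R^{\varepsilon_+}\oplus\R^{\varepsilon_-}\oplus W'$.
\end{description}
\end{lem}
\bepf In every even dimension there is a compactly supported Poisson structure on Euclidean space which is non-degenerate at the origin, cf. \cite{CM}. To obtain one, transport a constant symplectic bivector to the open unit ball by a radial diffeomorphism $x\mapsto y$ with $|x|=\exp(1/(1-|y|))$ for large $|x|$. The constant vector fields become flat along the boundary, so the bivector extends by zero. Let $\pi_1$ denote such a structure, supported in a small ball around $z'$.

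\smallskip\noindent
\textit{Case $(\varepsilon_+,\varepsilon_-)=(1,1)$.} Let $Z'=\C^{n/2}$, with $L_+=TZ'$ and $L_-$ the graph of the standard symplectic bivector. Let $f'$ be constant and $W'_x=(\C x)^\perp$. Then $g'=1$. Send the generators of the two lines to $x$ and $ix$. The section in (b) becomes $r_x$.

\smallskip\noindent
\textit{Cases $(1,0)$ and $(0,1)$.} Here $n$ is odd. Let $Z'=S^{n-1}$, $f'=\mathrm{id}$ and $W'=TS^{n-1}$. Take the structure $(TZ',\operatorname{graph}\pi_1)$ in the first case and $(\operatorname{graph}\pi_1,TZ')$ in the second. Then $g'$ is homotopic to $1$, respectively to $-1$. Send the generator of the line to $x$. The section in (b) becomes $r_x$, respectively $-r_x$.

\smallskip\noindent
\textit{Case $(0,0)$.} Write the points of $\R^n$ as $(s,y)\in\R\times\R^{n-1}$, and let $Z'$ be the complement of the segment $\{y=0,\ |s|\le\frac12\}$. Choose a smooth non-decreasing function $\theta(s)$, equal to $0$ for $s\le-\frac12$ and to $2\pi$ for $s\ge\frac12$. Let $R_\theta$ denote the rotation by $\theta(s)$. On the half-plane with coordinates $(s,|y|)$, the pair $(\Lambda_{R_\theta},\Lambda_{-R_\theta})$ is integrable. Indeed, each member is locally the graph of a 2-form or of a bivector on a surface.

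The product of this pair with $(TS^{n-2},T^*S^{n-2})$ is a generalized product structure on $\{y\ne0\}$. It equals $(TZ',T^*Z')$ for $|s|>\frac12$, so it extends to $Z'$. Near $z'=(1,0)$ replace $L_-=T^*Z'$ by the graph of $\pi_1$. Let $f'$ be the inclusion of the unit sphere, and let $W'=f'^*TZ'=\R^n$. Then $g'$ is the rotation by $\theta(s)$ in the plane of $e_1$ and $y$. That is,
$$g'=r_wr_{e_1},\qquad w=\cos\tfrac\theta2\;e_1+\sin\tfrac\theta2\;\frac y{|y|}.$$
The map $w:S^{n-1}\to S^{n-1}$ has degree $\pm1$, which proves (b). \epf

\noindent
\textit{Proof of Theorem \ref{main}.-} Let $n=\dim M$, and let $g$ correspond to the given structure $N$. The manifold $M$ is homotopy equivalent to a countable locally finite simplicial complex $X$ of dimension at most $n-1$ \cite{Wh}. Let $V$ be the bundle over $X$ corresponding to $TM$, and transfer $g$ and $[H]$ to $X$. By Theorem \ref{gromov}, it suffices to realize $N$ over $X$ along a map which pulls back the \v Severa class to $[H]$.

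\smallskip\noindent
\textit{The stable class.} Apply Theorem \ref{stable} with $v=[V]$, $\kappa=\kappa(N)$ and $h=[H]$. After adding an even number of factors $\R_+$, we have
$$f^*[TZ]=[V]+[\nu]$$
for an actual complex vector bundle $\nu$, which we regard as symplectic. Apply Theorem \ref{generic} and Lemma \ref{frames}. They give an admissible subbundle $W\subset f^*TZ$ which is stably isomorphic to $V$. Both bundles have rank $n>\dim X$, so they are isomorphic, and we identify them. Let $g_0\in Sec(O(V))$ correspond to the induced structure. By Lemma \ref{red}, $g_0$ and $g$ have the same stable class. For $n=1$ this ends the proof.

Let $n\ge2$. The pairs $(O(n'),O(n))$, $n'>n$, are $(n-1)$-connected. So a stable homotopy between $g$ and $g_0$ can be compressed into $O(V)$ over the $(n-2)$-skeleton. After a homotopy of $g$, the two sections then agree on that skeleton. On each $(n-1)$-simplex $\sigma$ they differ by a stably trivial element of $\pi_{n-1}(O(n))$, i.e. by a multiple of $\tau_n$. It remains to change $g_0$ by an arbitrary multiple of $\tau_n$ on each $\sigma$.

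\smallskip\noindent
\textit{The unstable correction.} Let $\varepsilon_\pm\in\{0,1\}$ be the parities of $k_\pm$ along $f$. By Theorem \ref{generic}, each $(n-1)$-simplex $\sigma$ has an interior point $x_\sigma$ such that $k_\pm=\varepsilon_\pm$ at $z_\sigma=f(x_\sigma)$. Choose a complement $C_\sigma$ of $\ker\pi$ in $T^*_{z_\sigma}Z$. Its annihilator is admissible, of dimension $\varepsilon\le2$. By Lemma \ref{red}, the orthogonal transformation induced on this annihilator has the eigenvalue $-1$ with multiplicity $\varepsilon_+$. Hence it is $(-1)\oplus1$ on $\R^{\varepsilon_+}\oplus\R^{\varepsilon_-}$.

Take $Z'$, $f'$, $W'$ and $z'$ from Lemma \ref{top}, and let $C$ and $C'$ be the annihilators of $W$ and $W'$. Form $\widetilde X$ from $X$ by attaching an arc at each $x_\sigma$. At the other end of the arc attach a sphere $S^{n-1}$, by a point which $f'$ maps to $z'$. We define a map $\tilde f:\widetilde X\to Z\times Z'$, and an admissible subbundle of rank $n$ along it, by giving the annihilator:
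\begin{itemize}
\item on $X$, take the map $(f,z')$ and the annihilator $C\oplus T^*_{z'}Z'$;
\item on the sphere attached at $x_\sigma$, take the map $(z_\sigma,f')$ and the annihilator $C_\sigma\oplus C'$;
\item on the arc, take the constant map $(z_\sigma,z')$ and a path between the two annihilators already chosen.
\end{itemize}
Such a path exists because the subspaces of a given dimension on which a fixed skew form is non-degenerate form a connected space. The induced section is $g_0$ on $X$, and it represents $\pm\tau_n$ on each sphere.

Given integers $d_\sigma$, let $\psi:X\to\widetilde X$ be the identity outside small balls around the points $x_\sigma$. On each ball, let $\psi$ run along the arc and then cover the sphere with degree $d_\sigma$. The admissible subbundle is trivialized over the spheres, so its pull-back by $\psi$ is again $V$. The induced section is $g_0$ changed by $\pm d_\sigma\tau_n$ on each $\sigma$. For suitable $d_\sigma$ it is therefore homotopic to $g$, and $N$ is realized along $\tilde f\psi$. The $Z$-component of $\tilde f\psi$ is homotopic to $f$, and the 3-form of $Z'$ is zero. So the \v Severa class is still $[H]$. \epf

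Since every Lagrangian subbundle has a Lagrangian complement, we obtain the following.

\begin{cor}
Let $E$ be an exact Courant algebroid over a connected non-compact manifold with the homotopy type of a finite complex. Every Lagrangian subbundle of $E$ is homotopic to a Dirac structure $A$ which has a Dirac complement. Thus $E$ is the double of a Lie bialgebroid $(A,A^*)$, with $A$ in any prescribed homotopy class.
\end{cor}

\begin{cor}\label{closed}
Let $M$ be a closed connected manifold, $H$ any closed 3-form, and $x\in M$. Every generalized almost product structure on $M$ is homotopic, over $M\setminus\{x\}$, to one which is integrable in $\TT_H(M\setminus\{x\})$.
\end{cor}
\bepf The manifold $M\setminus\{x\}$ has the homotopy type of a finite complex, so Theorem \ref{main} applies to its components. \epf

\section{Concluding remarks}
The rigidity of Courant-Nijenhuis tensors found in \cite{CGM} fixes the square of the tensor. For the square $I$, Theorem \ref{main} shows that on open manifolds no topological restriction comes on top of this. In particular, integrability imposes no universal relation among the tangent bundle, the class $\kappa$ and the \v Severa class of a Lie bialgebroid with exact double. This contrasts with foliations and with regular Poisson structures. The difference comes from allowing the anchors to change rank.

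Our theorem concerns existence only, and says nothing about families. It also does not provide a complement for a \textit{given} Dirac structure, since both eigenbundles are allowed to move. On a closed manifold one would have to fill in the last point in Corollary \ref{closed}. Gromov's theorem gives no control of the structure near that point, and we leave this problem open.

\begin{thebibliography}{BBLM}
\bibitem[ABM]{ABM} A.~Alekseev, H.~Bursztyn and E.~Meinrenken, Pure spinors on Lie groups, \textit{Ast\'erisque} \textbf{327} (2009), 131--199.
\bibitem[AM]{AM} A.~Alekseev and E.~Meinrenken, Dirac structures and Dixmier-Douady bundles, \textit{Int. Math. Res. Not.} (2012), 904--956.
\bibitem[ARZ]{ARZ} T.~Ariel, R.~Rubio and M.~Zambon, On the Dirac complement problem, arXiv:2607.15428.
\bibitem[BBLM]{BBLM} F.~Bischoff, H.~Bursztyn, H.~Lima and E.~Meinrenken, Deformation spaces and normal forms around transversals, \textit{Compos. Math.} \textbf{156} (2020), 697--732.
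\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \textit{Real Algebraic Geometry}, Springer, 1998.
\bibitem[Bo]{Bo} R.~Bott, On a topological obstruction to integrability, \textit{Proc. Sympos. Pure Math.} \textbf{16} (1970), 127--131.
\bibitem[CGM]{CGM} J.~F.~Cari\~nena, J.~Grabowski and G.~Marmo, Courant algebroid and Lie bialgebroid contractions, \textit{J. Phys. A} \textbf{37} (2004), 5189--5202.
\bibitem[CM]{CM} G.~R.~Cavalcanti and I.~M\u arcu\c t, Poisson structures with compact support, arXiv:2209.14016.
\bibitem[Co]{Co} T.~Courant, Dirac manifolds, \textit{Trans. Amer. Math. Soc.} \textbf{319} (1990), 631--661.
\bibitem[EM]{EM} Y.~Eliashberg and N.~Mishachev, \textit{Introduction to the $h$-Principle}, Amer. Math. Soc., 2002.
\bibitem[FF]{FF} R.~L.~Fernandes and P.~Frejlich, An $h$-principle for symplectic foliations, \textit{Int. Math. Res. Not.} (2012), 1505--1518.
\bibitem[FMM]{FMM} P.~Frejlich, D.~Mart\'{\i}nez Torres and E.~Miranda, A note on the symplectic topology of $b$-manifolds, \textit{J. Symplectic Geom.} \textbf{15} (2017), 719--739.
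\bibitem[GLA]{GLA} The Gromov-Landweber-Adachi problem concerning complex structures on open manifolds, preprint, arXiv:2612.37064.
\bibitem[GY]{GY} K.~R.~Goodearl and M.~Yakimov, Poisson structures on affine spaces and flag varieties II, \textit{Trans. Amer. Math. Soc.} \textbf{361} (2009), 5753--5780.
\bibitem[Gra]{Gra} J.~Grabowski, Courant-Nijenhuis tensors and generalized geometries, arXiv:math/0601761.
\bibitem[Gro]{Gro} M.~Gromov, Stable mappings of foliations into manifolds, \textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{33} (1969), 707--734.
\bibitem[Ha]{Ha} A.~Haefliger, Feuilletages sur les vari\'et\'es ouvertes, \textit{Topology} \textbf{9} (1970), 183--194.
\bibitem[HMS]{HMS} S.~Hu, R.~Moraru and D.~Svoboda, Commuting pairs, generalized para-K\"ahler geometry and Born geometry, arXiv:1909.04646.
\bibitem[LM]{LM} D.~Li-Bland and E.~Meinrenken, Courant algebroids and Poisson geometry, \textit{Int. Math. Res. Not.} (2009), 2106--2145.
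\bibitem[LWX]{LWX} Z.-J.~Liu, A.~Weinstein and P.~Xu, Manin triples for Lie bialgebroids, \textit{J. Differential Geom.} \textbf{45} (1997), 547--574.
\bibitem[St]{St} N.~Steenrod, \textit{The Topology of Fibre Bundles}, Princeton Univ. Press, 1951.
\bibitem[Wa]{Wa} A.~Wade, Dirac structures and paracomplex manifolds, \textit{C. R. Math. Acad. Sci. Paris} \textbf{338} (2004), 889--894.
\bibitem[Wh]{Wh} J.~H.~C.~Whitehead, The immersion of an open 3-manifold in Euclidean 3-space, \textit{Proc. London Math. Soc.} \textbf{11} (1961), 81--90.
\end{thebibliography}

\end{document}
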